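# Survival under Poissonian observation for Markov additive processes with two-sided jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albrecher and Ivanovs computed passage and survival probabilities for a spectrally negative Markov additive risk process inspected at phase-dependent Poisson rates. Their survival formula requires positive rates and a non-resonance condition. We prove an operator version of their formulas for every finite-phase Markov additive process drifting to $+\infty$. We then give finite matrix formulas when the jumps are arbitrary in one direction and matrix-exponential in the other. These need no spectral condition, and they allow monotone phases, zero rates and level-dependent rates. We also show that upward first passage is finite-dimensional exactly when the upward jumps are matrix-exponential.

## 1. Introduction

Let $Z=(X,J)$ be a Markov additive process (MAP). The environment $J$ is an irreducible Markov chain on $E=\{1,\dots,n\}$ with generator $Q$ and stationary row vector $\pi$. In each phase the surplus $X$ is a Lévy process, and it may also jump when $J$ does. Ruin occurs at rate $\omega(Z_t)\ge0$. Put
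$$\Omega_t=\int_0^t\omega(Z_s)\,ds,\qquad \phi(x)=\mathbb E_xe^{-\Omega_\infty},\qquad \tau_a=\inf\{t\ge0:X_t\ge a\}.$$
Thus $\phi$ is the survival probability. Functions on $\mathbb R\times E$ are written as column-valued functions on $\mathbb R$, and vectors of rates as diagonal matrices. Write $\mu=\lim X_t/t$ when this limit exists.

### Known results

Albrecher and Ivanovs [1] assume:

- **(H1)** there are no upward jumps;
- **(H2)** $X$ is non-increasing in no phase;
- **(H3)** $\omega(x,i)=q_i1_{\{x<0\}}$.

Let $W$ be the scale matrix, and let $\Lambda_q$ generate the chain $(J_{\tau_a})_{a\ge0}$ when $Z$ is killed at rates $q$. Their Theorem 4.1 is
$$\mathbb E_0[e^{-\Omega_{\tau_a}};J_{\tau_a}]=e^{\Lambda_qa}\Big(I-\int_0^aW(y)\,q\,e^{\Lambda_qy}dy\Big)^{-1}.\tag{1}$$
Their Theorem 4.2 assumes in addition that $\mu>0$ and:

- **(H4)** every $q_i$ is positive;
- **(H5)** $\Lambda_0$ and $\Lambda_q$ have no common eigenvalue.

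With $L$ the matrix of expected occupation densities at $0$, it states
$$\phi(0)=U^{-1}\mathbf 1,\qquad \Lambda_0U-U\Lambda_q=Lq.\tag{2}$$
They suggest handling phase-type upward jumps by fluid embedding. That creates phases with zero rate, which (H4) excludes.

The strongest related results I know are the following.

- Czarna, Kaszubowski, Li and Palmowski [6], extending [11], allow bounded level- and phase-dependent rates for spectrally negative MAPs. Their one-sided upward formula assumes that the rate below $0$ is a constant independent of the phase. Their infinite-horizon formulas contain matrices defined as limits.
- Noba and Pérez [12] allow killing by general additive functionals, for a spectrally negative Lévy process ($n=1$).
- Albrecher and Ivanovs [2] allow arbitrary two-sided jumps, for $n=1$ and a constant rate.
- Breuer [5] computes occupation-time transforms up to exit times for Markov-modulated Brownian motion.

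### What is new

1. **Theorem 1** extends (1) and (2) to every MAP drifting to $+\infty$, with none of (H1)–(H5). In this generality $U$ is an operator, inverted by a geometrically convergent series.
2. **Theorems 3 and 4** are the main results. They give finite matrix formulas for the Green kernel, the passage law and the survival probability. Upward jumps are matrix-exponential and downward jumps are arbitrary; the survival probability is also obtained with the directions exchanged. Hypotheses (H2), (H4) and (H5) are dropped, and the rates may depend arbitrarily on the level within a bounded strip. No limit is left unevaluated.
3. **Proposition 5** shows that the jump assumption is exactly the condition for upward first passage to be finite-dimensional.

The result improves (2) even under (H1)–(H4). When (H5) fails, the equation in (2) does not determine $\phi(0)$, and our formula selects the correct solution (Section 8).

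The auxiliary coordinates used below imitate fluid embedding [4]. Matrix-exponential laws are treated in other models in [3, 10]. For spectrally negative MAPs, Proposition 2 and formula (13) are known [4, 7, 8, 9]. The use of Volterra equations follows [6, 11]. Our main tool is a nonlocal version of Lagrange's identity from Sturm–Liouville theory.

## 2. Results

Let $\mathcal B$ be the space of bounded Borel functions on $[0,\infty)\times E$, with the supremum norm. Define
$$G^\omega g(x)=\mathbb E_x\int_0^\infty e^{-\Omega_t}g(Z_t)\,dt,\qquad P^\omega_af(x)=\mathbb E_x\big[e^{-\Omega_{\tau_a}}f(X_{\tau_a}-a,J_{\tau_a});\tau_a<\infty\big]$$
for $f\in\mathcal B$. A superscript $q$ means killing at the rates $q$ at all levels. Write $G=G^0$ and $P_a=P_a^0$. Operators act on matrix-valued functions column by column.

### 2.1 Arbitrary jumps

Let $G_ag(x)=\mathbb E_x\int_0^{\tau_a}g(Z_t)dt$.

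**Theorem 1.** *Suppose $X_t\to\infty$ a.s., and let $\omega$ be locally bounded and zero on $[0,\infty)$. For $a>0$ put*
$$\mathcal U=I+G\omega P_0^\omega,\qquad \mathcal U_a=I+G_a\omega P_0^\omega .$$
*These are bounded invertible operators on $\mathcal B$, and on $[0,\infty)$*
$$P_a^\omega=\mathcal U_a^{-1}P_a,\qquad \phi=\mathcal U^{-1}\mathbf 1=\alpha\sum_{k\ge0}(I-\alpha\,\mathcal U)^k\mathbf 1,\qquad \alpha=\|\mathcal U\|^{-1}.$$
*The series converges geometrically. Under (H3), with any $q\ge0$, we have $P_0^\omega=P_0^q$ and*
$$P_a\,\mathcal U-\mathcal UP_a^q=G\,q1_{[0,a)}P_a^q.\tag{3}$$

Equation (3) is the integrated form of the Sylvester equation in (2).

### 2.2 Matrix-exponential upward jumps

Let $\nu_{ij}(dz)$ be the rate at which, in phase $i$, the process jumps by an amount in $dz$ and lands in phase $j$. Assume:

**(ME)** On $(0,\infty)$, each $\nu_{ij}$ has a density that is an exponential polynomial, possibly zero.

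This includes all phase-type upward jumps. By standard realization theory,
$$\nu(dz)=Ae^{Tz}C\,dz\qquad(z>0),$$
where $T$ has minimal size $m\ge0$. Then $T$ is *stable*, meaning that its eigenvalues have negative real parts. The columns of $Ae^{Tz}$ are linearly independent functions, and so are the rows of $e^{Tz}C$. The drift $\mu\in[-\infty,\infty)$ exists.

Let $\eta(dz)=\nu(-dz)$ for $z>0$, and put $\chi(z)=1_{\{z\le1\}}$. On $C_b^2$ the generator of $Z$ is
$$\begin{aligned}\mathcal Af(x)={}&\tfrac12\Sigma f''(x)+Df'(x)+Q_0f(x)+\int_0^\infty\eta(dz)\big[f(x-z)-f(x)+z\chi(z)f'(x)\big]\\&+A\int_0^\infty e^{Tz}Cf(x+z)\,dz .\end{aligned}\tag{4}$$
Here $\Sigma$ is the diagonal matrix of variances and $Q_0=Q+AT^{-1}C$. The diagonal of $D$ contains the drifts, and its other entries cancel the off-diagonal compensator terms. The matrix exponent is
$$F(\theta)=\tfrac12\Sigma\theta^2+D\theta+Q_0+\int_0^\infty\eta(dz)\big(e^{-\theta z}-1+\theta z\chi(z)\big)-A(\theta I+T)^{-1}C.$$

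Adjoin $m$ auxiliary indices to $E$. Pad $\Sigma$, $\eta$ and rate matrices with zeros where needed, and put
$$\bar D=\begin{pmatrix}D&0\\0&I_m\end{pmatrix},\qquad \bar Q=\begin{pmatrix}Q_0&A\\C&T\end{pmatrix},\qquad \bar\pi=(\pi,\,-\pi AT^{-1}).$$
The matrix $\bar Q$ need not be a Markov generator.

Let $E_+$ be the set of phases whose Lévy process, with its upward jumps removed, is not non-increasing. The subscripts $E$, $\circ$ and $\uparrow$ select, respectively, the original indices, the auxiliary indices, and $E_+$ together with the auxiliary indices. Put $d=|E_+|+m$. We assume $d\ge1$, since otherwise $X$ is non-increasing.

For $V$ with $n+m$ rows and $M$ with $\sup_{z\ge0}\|e^{Mz}\|<\infty$, set
$$\mathcal F(V,M)=\tfrac12\Sigma VM^2-\bar DVM+\bar QV+\int_0^\infty\eta(dz)V\big(e^{Mz}-I-z\chi(z)M\big).$$

**Proposition 2.** *Let $p\ge0$ be a vector of rates, with $p\ne0$ or $\mu\ne0$. Call $M$ admissible if it is stable; in the case $p=0$, $\mu>0$, require only $\sup_{z\ge0}\|e^{Mz}\|<\infty$.*

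*(a) There is a unique pair $(\Pi_p,\Lambda_p)$ such that $\Lambda_p$ is an admissible $d\times d$ matrix, $(\Pi_p)_\uparrow=I$, and $\mathcal F(\Pi_p,\Lambda_p)=p\Pi_p$.*

*(b) There is a unique pair $(R,\Gamma)=(R_p,\Gamma_p)$ such that $R$ is admissible, $\Gamma$ is $d\times(n+m)$, $\Gamma_\uparrow=I$, and*
$$\tfrac12R^2\Gamma\Sigma-R\Gamma\bar D+\Gamma\bar Q+\int_0^\infty\big(e^{Rz}-I-z\chi(z)R\big)\Gamma\eta(dz)=\Gamma p.\tag{5}$$

*(c) There is a locally finite signed $n\times n$ matrix measure $W_p$ on $[0,\infty)$ with $\int e^{-\theta x}W_p(dx)=(F(\theta)-p)^{-1}$ for large $\theta$.*

*(d) If $\mu>0$, there is a unique vector $r$ with $R_0r=0$ and $\bar\pi_\uparrow r=1$.*

### 2.3 The explicit formulas

Let $\omega\ge0$ be bounded and Borel. Assume that for some $b\ge0$
$$\omega(x)=q\ \ (x<0),\qquad \omega(x)=p\ \ (x\ge b),\qquad(q\ne0\text{ or }\mu<0),\qquad(p\ne0\text{ or }\mu\ne0).\tag{S}$$
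The strip $[0,b)$ can be placed anywhere by translation. Abbreviate
$$(\Pi,\Lambda)=(\Pi_q,\Lambda_q),\qquad(R,\Gamma)=(R_p,\Gamma_p),\qquad W=W_p.$$
The central object is the $d\times d$ matrix
$$B=\Gamma\bar D\Pi-\tfrac12(R\Gamma\Sigma\Pi+\Gamma\Sigma\Pi\Lambda)-\int_0^\infty\!\!\int_0^z\big[e^{R(z-s)}\Gamma\eta(dz)\Pi e^{\Lambda s}-\chi(z)\Gamma\eta(dz)\Pi\big]ds.\tag{6}$$
The integral converges because $\Lambda$ is stable and $e^{Rz}$ is bounded, so that integration in $s$ gives a factor $O(z^2\wedge1)$.

Write $W*\xi(x)=\int_{[0,x]}W(dy)\xi(x-y)$, which is zero for $x<0$. Let $h_0(x)=\Pi_Ee^{-\Lambda x}$. Define $H$ and $B_\omega$ by
$$H=h_0+W*\big[(\omega-p)H-(q-p)h_0\big],\qquad B_\omega=B+\int_0^be^{Ry}\Gamma_E(\omega(y)-p)H(y)\,dy.\tag{7}$$
The Volterra equations here and below have unique locally bounded solutions (Lemma 10). Increasing $b$ changes neither $H$ nor $B_\omega$.

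**Theorem 3.** *Assume (ME) and (S).*

*(a) The matrices $B$ and $B_\omega$ are invertible, and $RB-B\Lambda=\Gamma(q-p)\Pi$.*

*(b) Let $g$ be bounded with compact support in $[0,\infty)$, and let $Y=W*[g+(\omega-p)Y]$. Then for all real $x$,*
$$G^\omega g(x)=H(x)B_\omega^{-1}\int_0^\infty e^{Ry}\Gamma_E\big[g+(\omega-p)Y\big](y)\,dy-Y(x).\tag{8}$$

*(c) For $a>0$, $x<a$ and $f\in\mathcal B$, we have $P_a^\omega f(x)=H(x)N(a)^{-1}\rho f$, where*
$$\rho f=\begin{pmatrix}f(0)_{E_+}\\ \int_0^\infty e^{Tz}Cf(z)dz\end{pmatrix},\qquad N(a)=\begin{pmatrix}H(a-)_{E_+}\\ e^{-Ta}\big[(0,I_m)-\int_0^ae^{Ty}CH(y)dy\big]\end{pmatrix}.$$

**Theorem 4.** *Assume (ME) and (S).*

*(a) If $\mu>0$ and $p=0$, then for every real $x$*
$$\boxed{\ \phi(x)=\mu\,H(x)\,B_\omega^{-1}\,r.\ }$$
*In particular, for $\omega=q1_{\{x<0\}}$ with any nonzero $q\ge0$,*
$$\phi(x)=\mu\Big(\Pi_Ee^{-\Lambda x}-\int_{[0,x]}W(dy)\,q\,\Pi_Ee^{-\Lambda(x-y)}\Big)B^{-1}r.\tag{9}$$

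*(b) If $\mu<0$, $q=0$ and $p\neq0$, then $\mathbf 1-\phi$ is given by (8) with $g=\omega\mathbf 1$. In particular, let the surplus be $-X$, which has arbitrary upward jumps and matrix-exponential claims. If it is inspected at rates $p$, its ruin probability from capital $v>0$ is*
$$\Pi_Ee^{\Lambda v}B^{-1}(-R)^{-1}\Gamma_E\,p\mathbf 1.\tag{10}$$

**Proposition 5.** *For an arbitrary MAP started at level $0$, the possibly defective laws of $(X_{\tau_a}-a,J_{\tau_a})$, over all $a>0$ and all initial phases, span a finite-dimensional space if and only if (ME) holds.*

## 3. Proof of Theorem 1

Given $Z$, place marks on the time axis according to a Poisson process of intensity $\omega(Z_t)$. Put $\sigma_0=0$. Let $\sigma_k$ be the first time at which $X\ge0$ after the first mark following $\sigma_{k-1}$. On $\mathcal B$ define
$$Sf=\mathbb E[f(Z_{\sigma_1});\sigma_1<\infty],\qquad S_af=\mathbb E[f(Z_{\sigma_1});\sigma_1\le\tau_a].$$
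Since $X\to\infty$, we have $S\mathbf 1=\mathbf 1-\phi$.

Choose $c$ and $t_0$ so that, from every phase, with probability at least $1/2$ we have $X_t-X_0\ge-c$ for all $t$ and $X_t\ge X_0$ for all $t\ge t_0$. Then $\phi\ge\frac12\exp(-t_0\sup_{[-c,0)}\omega)$ on $[0,\infty)$. Hence $\|S_a\|\le\|S\|<1$.

Call a mark *final* if no further mark occurs before $X$ next enters $[0,\infty)$. Final marks correspond bijectively to the finite $\sigma_k$ with $k\ge1$. Those before $\tau_a$ correspond to the $\sigma_k\le\tau_a$. Mecke's formula, applied conditionally on $Z$, and the Markov property give
$$G\omega P_0^\omega=\sum_{k\ge1}S^k,\qquad G_a\omega P_0^\omega=\sum_{k\ge1}S_a^k.$$
So $\mathcal U=(I-S)^{-1}$ and $\mathcal U_a=(I-S_a)^{-1}$, and $\mathcal U^{-1}\mathbf 1=\phi$. A mark precedes $\tau_a$ exactly when $\sigma_1\le\tau_a$. Therefore $P_a-P_a^\omega=S_aP_a$, which is the passage formula.

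Next, $S\mathcal U\mathbf 1=\mathcal U\mathbf 1-\mathbf 1\le(1-\alpha)\mathcal U\mathbf 1$. Since $\mathcal U\mathbf 1\ge\mathbf 1$, the spectral radius of $S$ is at most $1-\alpha$. Each spectral point of $I-\alpha\mathcal U$ thus has the form $1-\alpha/w$ with $\operatorname{Re}w\ge\alpha$, and so has modulus less than one. This proves the claims about the series.

Finally assume (H3), and put $v=P_a^qf$ on all of $\mathbb R$. The Markov property and translation invariance give
$$\mathcal UP_a^qf=v+G(qv1_{\{x<0\}}),\qquad P_af=v+G_a(qv),$$
$$P_a(\mathcal U-I)f=\mathbb E\int_{\tau_a}^\infty(qv1_{\{x<a\}})(Z_t)\,dt.$$
The last two identities add to $P_a\mathcal Uf=v+G(qv1_{\{x<a\}})$. Subtracting the first gives (3). ∎

## 4. First passage matrices

In Sections 4–6 we assume (ME). Since the rows of $e^{Tz}C$ are independent, $\rho_\circ$ maps the smooth functions with compact support in $(0,\infty)$ onto $\mathbb R^m$. Hence $\rho$ maps the bounded continuous functions onto $\mathbb R^d$.

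**Lemma 6.** *For $x<a$ there is a unique $n\times d$ matrix $k^\omega(x,a)$ with $P_a^\omega f(x)=k^\omega(x,a)\rho f$ for all $f\in\mathcal B$. It is uniformly bounded. For $j\in E_+$, its $j$th row tends to the $j$th unit row as $x\uparrow a$.*

*Proof.* By the compensation formula, passage by an upward jump contributes
$$\mathbb E_x\int_0^{\tau_a}e^{-\Omega_t}\big(Ae^{T(a-X_t)}\rho_\circ f\big)_{J_t}\,dt.$$
On any other passage, $X_{\tau_a-}=X_{\tau_a}=a$. Upward jumps and phase changes are isolated, and $X<a$ before $\tau_a$, so $J_{\tau_a-}\in E_+$. The expected number of phase changes at times $t\le\tau_a$ with $X_{t-}=a$ is at most a constant times $\mathbb E\int_0^{\tau_a}1_{\{X_{t-}=a\}}dt=0$. So $J_{\tau_a}\in E_+$ a.s. on such a passage.

Thus $\rho f=0$ implies $P_a^\omega f(x)=0$, and the factorization follows. Choose a bounded continuous $f$ with $\rho f=I$. Then $k^\omega(x,a)=P_a^\omega f(x)$, which is bounded. In a phase of $E_+$ the process immediately exceeds its starting level, so $\tau_a\to0$ as $x\uparrow a$. This gives the limit. ∎

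Let $\bar{\mathcal A}$ be the operator in the first line of (4), with $D,Q_0$ replaced by $\bar D,\bar Q$.

**Lemma 7 (test functions).** *Suppose that $\sup_{z\ge0}\|e^{Mz}\|<\infty$ and $\mathcal F(V,M)_\circ=0$. Then there is $\bar h\in C_b^2$, vanishing for large $x$, such that, with $h=\bar h_E$,*
$$\bar h(x)=Ve^{-Mx}\ \ (x\le0),\qquad \bar h_\circ(x)=\int_0^\infty e^{Tz}Ch(x+z)\,dz\ \ (x\in\mathbb R).$$
*Consequently $\rho h=V_\uparrow$ and $\bar{\mathcal A}\bar h=\binom{\mathcal Ah}{0}$. Also $\mathcal Ah(x)=\mathcal F(V,M)_Ee^{-Mx}$ for $x\le0$.*

*Proof.* Cut off $V_Ee^{-Mx}$ smoothly on $[0,1]$. Add a smooth function with compact support in $(0,\infty)$ so that the sum $h$ has $\rho_\circ h=V_\circ$. Define $\bar h_\circ$ by the stated integral. It satisfies $\bar h_\circ'+T\bar h_\circ+Ch=0$ and $\bar h_\circ(0)=V_\circ$.

On $x\le0$, the function $V_\circ e^{-Mx}$ solves the same initial value problem, because $\mathcal F(V,M)_\circ=-V_\circ M+TV_\circ+CV_E=0$. So the two agree there. The consequences follow by substitution. ∎

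### Proof of Proposition 2(a)

*Existence.* Put $k(a)=k^p(0,a)$. By Lemma 6, $\rho P_a^p=\Phi(a)\rho$, where
$$\Phi(a)_{E_+}=k(a)_{E_+},\qquad \Phi(a)_\circ=\int_0^ae^{Tz}Ck(a-z)\,dz+e^{Ta}(0,I_m).\tag{11}$$
The $P_a^p$ form a contraction semigroup, $\rho$ is onto, and $\Phi(0+)=I$. Hence $\Phi(a)=e^{\Lambda_pa}$ for some matrix $\Lambda_p$, and $\Phi$ is bounded. If $p\ne0$ or $\mu<0$, then $P_a^pf\to0$ boundedly and pointwise as $a\to\infty$, so $\Lambda_p$ is stable.

Since $k(a+a')=k(a)e^{\Lambda_pa'}$, we have $k(a)=(\Pi_p)_Ee^{\Lambda_pa}$ for a constant matrix $(\Pi_p)_E$. Append the rows $(0,I_m)$ to obtain $\Pi_p$. Then $(\Pi_p)_\uparrow=I$ by Lemma 6.

Differentiating the second formula in (11) at $0$ gives $\mathcal F(\Pi_p,\Lambda_p)_\circ=0$. Let $h$ be the corresponding test function. Since $\rho h=I$, we have $h=P_0^ph$ on $x<0$. The Markov property and Dynkin's formula give
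$$\mathbb E_x\int_0^{t\wedge\tau_0}e^{-\int_0^sp_{J_v}dv}(\mathcal A-p)h(Z_s)\,ds=0\qquad(x<0).$$
Divide by $t$ and let $t\downarrow0$. This gives $(\mathcal A-p)h=0$ on $x<0$, which is the remaining part of the matrix equation.

*Uniqueness.* Let $(V,M)$ be another such pair, with test function $h$. Then $(\mathcal A-p)h=0$ on $x<0$. Apply optional stopping at $t\wedge\tau_0$ and let $t\to\infty$. The contribution of $\{\tau_0>t\}$ vanishes in each case:

- if $p\neq0$, because of the killing;
- if $\mu>0$, because $\tau_0<\infty$;
- if $\mu<0$, because $h(-\infty)=0$.

Hence $V_Ee^{Ma}=k(a)$ for $a>0$. So $h$ is a test function for both pairs, and $Ve^{Ma}=\Pi_pe^{\Lambda_pa}$ for $a\ge0$. Taking $a=0$ gives $V=\Pi_p$, and the $\uparrow$ rows give $M=\Lambda_p$. ∎

We shall also use the following fact:
$$\text{the columns of }a\mapsto(\Pi_p)_Ee^{\Lambda_pa}\text{ are linearly independent.}\tag{12}$$
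Indeed, suppose $(\Pi_p)_Ee^{\Lambda_pa}w\equiv0$. Then $w_{E_+}=0$, and (11) gives $(e^{\Lambda_pa}w)_\circ=e^{Ta}w_\circ$. Multiply the $E$ rows of the matrix equation by $e^{\Lambda_pa}w$. All that remains is $Ae^{Ta}w_\circ\equiv0$, so $w_\circ=0$.

### The potential measure and Proposition 2(b)

Let
$$u^p(dy)=\int_0^\infty\mathbb E_0\big[e^{-\int_0^tp_{J_s}ds};X_t\in dy,J_t\big]dt.$$
The process is killed or has nonzero drift, so $u^p$ is finite on compact sets. By the strong Markov property it is uniformly bounded on unit intervals.

For bounded Borel $K\subset[0,\infty)$, let $w(K)$ be $\rho$ applied to $x\mapsto u^p(K-x)$. The strong Markov property at $\tau_a$ gives
$$w(a+K)=e^{\Lambda_pa}w(K),\qquad u^p(a+K)=(\Pi_p)_Ee^{\Lambda_pa}w(K)\qquad(a>0).$$
By the first identity, $e^{-\Lambda_py}w(dy)$ is translation invariant, so it equals $L'dy$ for a constant matrix $L'$. By the second, $u^p(dy)=(\Pi_p)_Ee^{\Lambda_py}L'dy$ on $y>0$.

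Now use the time-reversed MAP. Its exponent and potential measure are obtained by the map $\operatorname{diag}(\pi)^{-1}(\cdot)^{\mathsf T}\operatorname{diag}(\pi)$. It has the same $\mu$ and $E_+$. It satisfies (ME), with enlarged coefficients $\Theta^{-1}(\cdot)^{\mathsf T}\Theta$, where $\Theta=\operatorname{diag}(\pi,I_m)$.

Let $(\tilde\Pi,\tilde\Lambda)$ be its pair from part (a), and put
$$R=\Theta_\uparrow^{-1}\tilde\Lambda^{\mathsf T}\Theta_\uparrow,\qquad\Gamma=\Theta_\uparrow^{-1}\tilde\Pi^{\mathsf T}\Theta,$$
where $\Theta_\uparrow$ is the $d\times d$ diagonal block. Transposition turns part (a) into part (b). By (12) and analyticity, the rows of $e^{Ry}\Gamma_E$ are independent on every interval. Transposing the potential density gives an $n\times d$ matrix $L$ with
$$u^p(dy)=Le^{Ry}\Gamma_E\,dy\qquad(y>0).\tag{13}$$

### Proof of Proposition 2(d)

Let $p=0$ and $\mu>0$. For the reversed process $\tilde P_a\mathbf 1=\mathbf 1$. So $\tilde\rho\mathbf 1$ is a nonzero null vector of $\tilde\Lambda$, and $R$ is singular.

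If $\ell R=0$, then (5) gives $\ell\Gamma\bar Q=0$. The Schur complement of $T$ in $\bar Q$ is $Q$, so the left kernel of $\bar Q$ is spanned by $\bar\pi$. Since $\ell=(\ell\Gamma)_\uparrow$, the left kernel of $R$ is spanned by $\bar\pi_\uparrow$, and $\bar\pi_\uparrow\Gamma=\bar\pi$. As $e^{Ry}$ is bounded, the eigenvalue $0$ is algebraically simple. This proves (d). ∎

The Cesàro limit of $e^{Ry}$ is therefore $r\bar\pi_\uparrow$. Since $\bar\pi_\uparrow\Gamma_E\mathbf 1=\pi\mathbf 1=1$,
$$\lim_{s\to\infty}\frac1s\int_b^{b+s}e^{Ry}\Gamma_E\mathbf 1\,dy=r.\tag{14}$$

## 5. A Lagrange identity

**Lemma 8.** *Let $p\ne0$ or $\mu\ne0$. Let $M$ be stable and suppose $\mathcal F(V,M)_\circ=0$. Put $\Xi=\mathcal F(V,M)_E-pV_E$. Let $B'$ be given by (6) with $(V,M)$ in place of $(\Pi,\Lambda)$. Then*
$$RB'-B'M=\Gamma_E\Xi,\tag{15}$$
$$V_Ee^{-Mx}+\int_{y<0}u^p(dy-x)\,\Xi e^{-My}=Le^{-Rx}B'\qquad(x<0).\tag{16}$$

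*Proof.* Take $\bar h$ from Lemma 7. It and its first two derivatives are integrable on $\mathbb R$, and hence so is $\bar{\mathcal A}\bar h$. Put $\kappa(y)=e^{Ry}\Gamma$. Integration by parts gives
$$\int_0^\infty\kappa\Sigma\bar h''=R\Gamma\Sigma V+\Gamma\Sigma VM+\int_0^\infty\kappa''\Sigma\bar h,\qquad \int_0^\infty\kappa\bar D\bar h'=-\Gamma\bar DV-\int_0^\infty\kappa'\bar D\bar h.$$
For $z>0$ and a constant matrix $K$,
$$\begin{aligned}&\int_0^\infty\kappa(y)K\big[\bar h(y-z)-\bar h(y)+z\chi(z)\bar h'(y)\big]dy\\&\quad=\int_0^z\big[e^{R(z-s)}\Gamma KVe^{Ms}-\chi(z)\Gamma KV\big]ds+\int_0^\infty\big[\kappa(y+z)-\kappa(y)-z\chi(z)\kappa'(y)\big]K\bar h(y)\,dy.\end{aligned}$$
Each of these three integrals is $O(z^2\wedge1)$. We may therefore replace $K$ by $\eta(dz)$ and integrate over $z$. On summing the terms of $\bar{\mathcal A}-p$, the integrals against $\bar h$ cancel by (5). What remains is
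$$\int_0^\infty e^{Ry}\Gamma_E(p-\mathcal A)h(y)\,dy=B'.\tag{17}$$

For $t<0$, the function $\bar h(t+\cdot)$ is a test function for $(Ve^{-Mt},M)$. So (17) gives
$$\int_t^\infty e^{Ry}\Gamma_E(p-\mathcal A)h(y)\,dy=e^{Rt}B'e^{-Mt}.$$
On $y\le0$ we have $(p-\mathcal A)h(y)=-\Xi e^{-My}$. Differentiating at $t=0-$ gives (15).

Finally, $h$ vanishes at $\pm\infty$, and either $p\ne0$ or $|X_t|\to\infty$. So Dynkin's formula gives
$$h(x)=\int u^p(dy-x)(p-\mathcal A)h(y)\qquad(x<0).$$
This integral converges absolutely, since the integrand decays exponentially at $-\infty$ and the density (13) is bounded. By (13) and (17), its part over $y\ge0$ equals $Le^{-Rx}B'$. This proves (16). ∎

### Proof of Proposition 2(c)

Define
$$W_p(dx)=Le^{-Rx}\Gamma_E\,dx-u^p(-dx)\qquad(x\ge0).$$
For large $\theta$, apply Lemma 8 with $M=-\theta I$, $V_E=I$ and $V_\circ=-(\theta I+T)^{-1}C$. Then $\Xi=F(\theta)-p$, and (15) gives $B'=(\theta I+R)^{-1}\Gamma_E\Xi$. Letting $x\uparrow0$ in (16) yields
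$$I=\Big[L(\theta I+R)^{-1}\Gamma_E-\int_{y\le0}e^{\theta y}u^p(dy)\Big](F(\theta)-p).$$
The bracket is the Laplace transform of $W_p$. ∎

Let $\xi$ be bounded with compact support in $[0,\infty)$. The definition of $W=W_p$ and (13) give
$$G^p\xi(x)+W*\xi(x)=Le^{-Rx}\int_0^\infty e^{Ry}\Gamma_E\xi(y)\,dy\qquad(x\in\mathbb R).\tag{18}$$

## 6. Proofs of Theorems 3 and 4

**Lemma 9.** *Let $\omega\ge0$ be bounded, equal to $q$ on $x<0$ and to $p$ on $x\ge b$. Suppose that $\mu\ne0$, or that $p$ and $q$ are both nonzero. Let $|\gamma(x)|\le ce^{-\varepsilon|x|}$ with $\varepsilon>0$, and put $f=G^p\gamma$. If $g=\gamma+(\omega-p)f$ has compact support, then $f=G^\omega g$.*

*Proof.* The function $f$ is bounded. The Markov property and Fubini's theorem give the Feynman–Kac identity
$$f(x)=\mathbb E_x\int_0^te^{-\Omega_s}g(Z_s)\,ds+\mathbb E_x[e^{-\Omega_t}f(Z_t)].$$
If $\mu\ne0$, then $G|g|$ and $G|\gamma|$ are finite. Moreover $\mathbb E_x|f(Z_t)|\le\mathbb E_x\int_t^\infty|\gamma(Z_s)|ds\to0$, so we may let $t\to\infty$.

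Now suppose $p,q\ne0$. Choose $c'$ so that, from every phase, with positive probability $|X_s-X_0|<c'$ on $[0,1]$ while $J$ visits every phase. Then $\mathbb E_xe^{-\Omega_1}$ is bounded away from $1$ for $x\notin(-c',b+c')$. Since $d\ge1$, there is $t_0$ such that $X_{t_0}-X_0\ge b+2c'$ has positive probability from every phase. Hence $\sup_{x,i}\mathbb E_{x,i}e^{-\Omega_{t_0+1}}<1$. So $\mathbb E_xe^{-\Omega_t}$ decays exponentially, and again we may let $t\to\infty$. ∎

**Lemma 10.** *Under (S), for every locally bounded Borel $Y_0$, the equation $Y=Y_0+W*[(\omega-p)Y]$ has a unique locally bounded solution.*

*Proof.* The atom of $W$ at $0$ is $-u_*$, where $u_*=u^p(\{0\})$. We claim that $I+u_*(w-p)$ is invertible for every rate vector $w\ge0$.

Suppose it annihilates $v$, and put $\gamma=-(w-p)v1_{\{0\}}$. Then $G^p\gamma(0)=v$. Apply Lemma 9 to the rate equal to $w$ at level $0$ and to $p$ elsewhere. Here $g=0$, so $v=0$. This proves the claim.

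By compactness, $(I+u_*(\omega(x)-p))^{-1}$ is bounded in $x$. Move the atom to the left side of the equation and multiply by this inverse. On any interval $[0,s]$, the resulting map is a contraction in the norm $\sup e^{-\lambda x}|Y(x)|$ for large $\lambda$, because $\int_{(0,s]}e^{-\lambda y}|W|(dy)\to0$. ∎

### Proof of Theorem 3

Apply Lemma 8 to $(\Pi,\Lambda)$, for which $\Xi=(q-p)\Pi_E$. Then (15) is the Sylvester equation in (a). Translate (16) by $b$ and use that equation. For $x<b$ we obtain
$$\begin{aligned}h_0(x)+G^p\big[(q-p)h_01_{(-\infty,b)}\big](x)&=Le^{-Rx}e^{Rb}Be^{-\Lambda b}\\&=Le^{-Rx}\Big(B+\int_0^be^{Ry}\Gamma_E(q-p)h_0(y)\,dy\Big).\end{aligned}$$
Add (18) with $\xi=[(\omega-p)H-(q-p)h_0]1_{[0,b)}$. Since $W*\xi=H-h_0$ on $x<b$, we get
$$H(x)+G^p[(\omega-p)H](x)=Le^{-Rx}B_\omega.\tag{19}$$
Because $b$ may be increased, (19) holds for all real $x$. The function $(\omega-p)H$ vanishes above $b$ and decays exponentially at $-\infty$.

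**(a)** Suppose $B_\omega w=0$. By (19), $Hw=G^p[-(\omega-p)Hw]$. Lemma 9 gives $Hw=0$, and (12) gives $w=0$. So $B_\omega$ is invertible. The case $b=0$ shows that $B$ is invertible.

**(b)** Put $\xi=g+(\omega-p)Y$ and
$$w=B_\omega^{-1}\int_0^\infty e^{Ry}\Gamma_E\xi(y)\,dy,\qquad \gamma=\xi-(\omega-p)Hw.$$
By (18) and (19),
$$G^p\gamma=(Le^{-Rx}B_\omega w-Y)-(Le^{-Rx}B_\omega-H)w=Hw-Y.$$
Also $\gamma+(\omega-p)(Hw-Y)=g$. Lemma 9 now gives (8), and shows that $G^\omega g$ is bounded.

**(c)** Both sides depend only on the rates below $a$. So we may set $\omega=p$ on $[a,\infty)$ and take $b=a$.

The rows of $e^{Ry}\Gamma_E$ are independent on $[a,a+1]$. Hence there is a bounded $n\times d$ function $g$ supported there with $\int e^{Ry}\Gamma_Eg(y)\,dy=B_\omega$. For this $g$ we have $Y=0$ below $a$. By (b), the bounded function $v=G^\omega g$ equals $H$ below $a$.

The strong Markov property at $\tau_a$ gives
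$$H(x)=k^\omega(x,a)N'\quad(x<a),\qquad\text{where }N'=\rho[v(a+\cdot)].$$
By (12), $N'$ is invertible. It remains to show that $N'=N(a)$. Letting $x\uparrow a$ and using Lemma 6 gives $N'_{E_+}=H(a-)_{E_+}$.

The strong Markov property at $\tau_0$ gives $h_0(x)=h_0(x)\rho v$ for $x<0$, so $\rho v=I$. The auxiliary rows of this identity read
$$(0,I_m)=\int_0^ae^{Ty}CH(y)\,dy+e^{Ta}N'_\circ .$$
Thus $N'=N(a)$. ∎

### Proof of Theorem 4

In both parts we use $G^\omega\omega\mathbf 1=\mathbf 1-\phi$.

**(a)** Let $g_s=(\mu/s)1_{[b,b+s]}\mathbf 1$ for $s\ge1$, and let $O_s$ be the total time that $X$ spends in $[b,b+s]$. Since $X_t/t\to\mu$, we have $O_s/s\to1/\mu$ a.s.

Uniformly in the starting point, $\mathbb EO_s\le cs$. The Markov property then gives $\mathbb EO_s^2\le2c^2s^2$. By uniform integrability, $Gg_s\to\mathbf 1$ pointwise and boundedly. The resolvent equation and dominated convergence give
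$$G^\omega g_s=Gg_s-G^\omega\omega Gg_s\longrightarrow\mathbf 1-G^\omega\omega\mathbf 1=\phi.$$
On the other hand, (8) and (14) give $G^\omega g_s(x)\to\mu H(x)B_\omega^{-1}r$ for $x<b$. Since $b$ may be increased, the formula holds for all $x$. For $\omega=q1_{\{x<0\}}$, equation (7) reduces to $H=h_0-W*(qh_0)$ and $B_\omega=B$. This gives (9).

**(b)** Apply (8) to $\omega\mathbf 1\,1_{[0,s]}$ and let $s\to\infty$. The integral converges because $R$ is stable, and $Y(x)$ does not depend on $s$ once $s>x$. Taking $b=0$ and $x=-v$ gives (10). The rate at level $0$ is irrelevant here: by (13), a process started below $0$ spends no time at $0$. ∎

## 7. Proof of Proposition 5

Sufficiency follows from Lemma 6; the case $d=0$ is trivial.

Conversely, suppose the span is finite-dimensional. The functions $f\in C_c((0,\infty)\times E)$ annihilated by all the passage laws form a subspace of finite codimension. For such $f$, we have $P_af=0$ below $a$. The Markov property at time $t$ and the compensation formula give
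$$0=\mathbb E_{0,i}[f(X_{\tau_a}-a,J_{\tau_a});\tau_a\le t]=\mathbb E_{0,i}\int_0^{t\wedge\tau_a}\Big(\int\nu(dz)f(X_s+z-a)\Big)_{J_s}ds,$$
where $f$ is extended by zero. Divide by $t$ and let $t\downarrow0$. This gives $\int\nu(dz)f(z-a)=0$.

Hence the measures $\nu_{ij}(a+\cdot)$ on $(0,\infty)$, for $a>0$, span a finite-dimensional space, which is invariant under shifts. List a basis as a column $w$. Shifts act on this space as a continuous semigroup, so $w(s+\cdot)=e^{Ms}w$ for some matrix $M$. Then $e^{-Mz}w(dz)$ is translation invariant, so $w(dz)=e^{Mz}c\,dz$ for a constant vector $c$.

Each $\nu_{ij}$ therefore has an exponential-polynomial density on every $(a,\infty)$. These densities agree by analyticity, so (ME) holds. ∎

## 8. Comparison with the original theorems

Assume (H1)–(H3) with $q\ne0$. Then $m=0$ and $\Pi=\Gamma=I$, and the density of $W_0$ is the usual scale matrix.

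**The passage formula.** For $\mu\ne0$, Theorem 3(c) with $p=0$ and $x=0$ is (1). For $\mu=0$, take $p=q$ and $b=a$. Below $a$, equation (7) becomes $H=h_0-W_q*(qH)$. Laplace transforms show that its solution is again $h_0-W_0*(qh_0)$, so (1) follows in this case too.

**The survival formula.** For $\mu>0$, formula (9) gives
$$\phi(0)=\mu B^{-1}r.\tag{20}$$
This needs neither (H4) nor (H5), and it involves neither $L$ nor $W$. Letting $x\uparrow0$ in (16) shows that $(\mathcal Uf)(0)=LBf(0)$. The two expressions for the potential density in Section 4 give $\Lambda_0L=LR$. By Theorem 3(a), $U=LB$ therefore solves the Sylvester equation in (2), whether or not (H5) holds.

**A resonant example.** Take Brownian motion with variance $2$ and drift $2$ in both phases, and let
$$Q=\begin{pmatrix}-3&3\\5&-5\end{pmatrix},\qquad q=\operatorname{diag}(6,18).$$
Substitution into the equations of Proposition 2 gives $\Lambda_0=R=Q/4$ and $r=\mathbf 1$, and
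$$\Lambda_q=-\frac18\begin{pmatrix}17&-3\\-5&31\end{pmatrix},\qquad B=2I-R-\Lambda_q=\frac18\begin{pmatrix}39&-9\\-15&57\end{pmatrix}.$$
By (20),
$$\phi(0)=\big(\tfrac{44}{87},\tfrac{36}{87}\big)^{\mathsf T}.$$
Here $\Lambda_0$ and $\Lambda_q$ share the eigenvalue $-2$. The Sylvester equation in (2) has the solutions $U_t=LB+t\binom{3}{-5}(5,1)$ for $t\in\mathbb R$. Only $t=0$ satisfies $U_t\phi(0)=\mathbf 1$. So (H5) cannot simply be deleted from the original statement, and formula (6) supplies the missing information.
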